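\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\X}{\mathcal{X}}
\newcommand{\hc}{\mathcal{H}}
\DeclareMathOperator{\dive}{div}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title[A short proof for Hartree--Ohta--Kawasaki at small mass]
{A Short Proof of the Minimality of the Ball in the Small-Mass
Hartree--Ohta--Kawasaki Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazzoleni, Moraschi and Ruffini proved that the ground state energy of the
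Dirichlet Laplacian plus a weak Coulomb self-interaction has minimizers among
open subsets of $\R^3$ of given volume, and that these are
$C^{2,\alpha}$-close to a ball. We give a short proof, which shows directly
that the minimizers are balls. The energy of an arbitrary Sobolev function, of
any sign, is expanded around an explicit radial solution, and the linear term
is estimated by the divergence theorem and the volume constraint. The argument
needs no surgery, free boundary regularity, shape derivatives or quantitative
Faber--Krahn inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Foreword}
Given $q\ge0$ and an open set $\Om\subset\R^3$ of finite measure, let
\begin{equation}\label{eq:Eq}
E_q(\Om):=\min\Big\{\int_\Om|\nabla u|^2\,dx
+\frac q2\int_\Om\int_\Om\frac{u(x)u(y)}{|x-y|}\,dx\,dy\;:\;
u\in H^1_0(\Om),\ \int_\Om u^2\,dx=1\Big\}.
\end{equation}
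The subject of this note is the optimal design problem
\begin{equation}\label{eq:problem}
\min\big\{E_q(\Om):\ \Om\subset\R^3\text{ open},\ |\Om|=|B_1|\big\}.
\end{equation}
Since $E_q(t\Om)=t^{-2}E_{qt^4}(\Om)$, a small $q$ at fixed volume corresponds
to a small volume, or mass, at fixed coupling. Mazzoleni, Moraschi and Ruffini
introduced the problem and proved the following result.

\begin{theorem}[{\cite[Theorem 1.1]{MMR}}]\label{thm:MMR}
For some universal $q^*>0$ and $\alpha\in(0,1)$, problem \eqref{eq:problem}
has a solution whenever $0<q\le q^*$. Each solution $\Om_q$ satisfies
$\partial\Om_q=\{(1+\varphi_q(x))x:x\in\partial B_1\}$, where
$\varphi_q\in C^{2,\alpha}(\partial B_1)$ and
$\|\varphi_q\|_{C^{2,\alpha}}\to0$ as $q\to0$.
\end{theorem}

Translating a set, or removing from it a relatively closed set of zero
capacity, changes neither its volume nor its energy. The description of
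$\partial\Om_q$ is therefore necessarily understood up to these operations.
We prove Theorem~\ref{thm:MMR} in the following stronger form, which gives
$\varphi_q\equiv0$.

\begin{theorem}\label{thm:main}
There is a universal $q^*>0$ such that, for $0\le q\le q^*$, the unit ball
solves \eqref{eq:problem}. The solutions are exactly the sets
$B_1(z)\setminus K$, where $z\in\R^3$ and $K$ is a relatively closed subset
of $B_1(z)$ of zero capacity.
\end{theorem}

\subsection{Motivation and background}
At $q=0$, Theorem~\ref{thm:main} is the Faber--Krahn theorem. For $q>0$,
symmetrization lowers the first term in \eqref{eq:Eq} but raises the second,
and one cannot even replace $u$ by $|u|$. Problems with such competing terms
are usually treated in two stages: regularity theory shows that minimizers are
nearly spherical, and an expansion in the manner of Fuglede \cite{Fuglede}
then singles out the ball. See \cite{CL,KM} for the perimeter and
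\cite{BDV,MR} for the first eigenvalue.

Theorem~\ref{thm:MMR} is the first stage for \eqref{eq:problem}. Its proof in
\cite{MMR} confines the competitors by surgery, penalizes both constraints,
proves that optimal functions have a sign, and then applies the regularity
theory of Alt and Caffarelli \cite{AC}. The second stage, left there as a
conjecture, was carried out independently by Topaloglu \cite{Topaloglu}, with
a comparison identity, and by Mazzoleni, Moraschi and Ruffini \cite{MMR2},
with second shape derivatives. Both papers estimate the energy of nearly
spherical sets, and rely on Theorem~\ref{thm:MMR} to reach that class. Thus
the statement of Theorem~\ref{thm:main} is known. Our contribution is a proof
in which the expansion is valid for rough competitors, so that the first
stage is not needed.

Several ideas come from earlier work. Expanding around the state of the ball
at the same value of $q$, so that the Coulomb remainder has a sign, is also
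the starting point of \cite{Topaloglu}. Hensel and Laux \cite{HL} used
calibrations to remove regularity theory from Fuglede's approach to the
isoperimetric inequality, and Proposition~\ref{prop:key} is in the same
spirit. Its elementary ingredient
$2|\nabla u|\le|\nabla u|^2+\mathbf 1_{\{u\ne0\}}$ is familiar from the
one-phase problem \cite{AC}. The pairing of a spectral gap with a compactness
argument follows Bianchi and Egnell \cite{BE}, and the use of translations to
obtain a nonzero weak limit goes back to Lieb \cite{Lieb}. For $q=0$, Guerra,
Machado and Ramos \cite{GMR} recently proved the sharp stability estimate of
\cite{BDV} without a selection principle, by a different method based on
level sets.

\subsection{Detailed strategy}
We work with functions rather than sets, in the class
\[
\X:=\big\{u\in H^1(\R^3):\ |\{u\neq0\}|\le|B_1|\big\},
\]
which contains $H^1_0(\Om)$ for every competitor $\Om$ in \eqref{eq:problem}.
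There are four steps.
\begin{itemize}
\item[1.] We write down a radial solution $U_q$ of the Euler--Lagrange
equation in $B_1$. Its eigenvalue $\lambda_q$ is close to $\pi^2$.
\item[2.] Suppose that $u\in\X$ does at least as well as $U_q$. We translate
$u$ so that its average over balls of a fixed radius $\rho<1$ is largest at
the origin. By compactness, $u$ then vanishes only on a small part of $B_1$.
\item[3.] We expand the energy in $\psi=u-U_q$. The linear term is absorbed by
part of $\int|\nabla\psi|^2$. The whole Dirichlet integral survives in
$B_\rho$, and elsewhere it survives with a weight that vanishes linearly on
$\partial B_1$. This is the main point.
\item[4.] The weighted integral makes the contribution of small sets to
$\int\psi^2$ negligible. In $B_\rho$, the choice of the origin and a
normalization of $u$ give a Poincar\'e inequality with constant $10$. Since
$\pi^2<10$, this forces $\psi=0$.
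\end{itemize}

\begin{remark}
The existence of an optimal set is a conclusion of this argument and is never
assumed. Because of step 2, we obtain no explicit value of $q^*$.
\end{remark}

{\bf Structure of the paper.} Section~\ref{sec:prelim} states the classical
facts we use and proves the two inequalities needed in step 4.
Sections~\ref{sec:ball} and~\ref{sec:compact} contain steps 1 and 2.
Section~\ref{sec:expansion} contains steps 3 and 4 and the proof of
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
We write $r=|x|$ and identify radial functions with their profiles. Functions
in $H^1_0(\Om)$ are extended by zero, and integrals with no domain are over
$\R^3$. The letters $c,C$ denote positive universal constants.

\subsection{Classical facts}
For $u,v\in L^2(\R^3)$ vanishing outside a set $F$ of finite measure, put
\[
D(u,v):=\iint\frac{u(x)v(y)}{|x-y|}\,dx\,dy .
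\]
This form is bounded on $L^2(F)$, because $\int_F|x-y|^{-1}dy\le2\pi+|F|$. By
\cite[Theorem 9.8]{LL},
\begin{equation}\label{eq:Dpos}
D(u,u)\ge0 .
\end{equation}
As $H^1_0(\Om)$ embeds compactly in $L^2(\Om)$ when $|\Om|<\infty$, the
minimum in \eqref{eq:Eq} is attained.

If $u\in H^1(\R^3)$, then $\nabla u=0$ a.e.\ on $\{u=0\}$. Moreover, for
$\Om$ open, $u\in H^1_0(\Om)$ if and only if the quasi-continuous
representative of $u$ vanishes outside $\Om$ up to a set of zero capacity;
see \cite[Chapter 3]{HP}.

The first Dirichlet eigenfunction of $B_1$ is $U_0(r):=\sin(\pi r)/r$, with
eigenvalue $\pi^2$.

\begin{theorem}[Faber--Krahn]\label{thm:FK}
Every $u\in\X$ satisfies $\int|\nabla u|^2\ge\pi^2\int u^2$. Equality holds
only if $u=t\,U_0(\cdot-z)$ for some $t\in\R$ and $z\in\R^3$.
\end{theorem}

This form of the theorem is obtained by applying the P\'olya--Szeg\H{o}
inequality and its equality case \cite{BZ} to the positive and negative parts
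of $u$.

\subsection{Two elementary inequalities}

\begin{lemma}\label{le:poincare}
Let $0<\rho\le1$ and let $\psi\in H^1(B_\rho)$ satisfy $\int_{B_\rho}\psi=0$
and $\int_{B_\rho}\nabla\psi=0$. Then
\[
\int_{B_\rho}|\nabla\psi|^2\ge10\int_{B_\rho}\psi^2 .
\]
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$. We may also assume
$\psi\in C^\infty(\overline{B_1})$, by approximating $\psi$ and subtracting
affine functions to restore the constraints. After expanding in spherical
harmonics, it suffices to prove
\begin{equation}\label{eq:mode}
\int_0^1\big(r^2(f')^2+\ell(\ell+1)f^2\big)\,dr\ge10\int_0^1r^2f^2\,dr
\end{equation}
for the coefficient $f(r)$ of each harmonic of degree $\ell$. For $\ell\ge2$
this follows from an integration by parts,
\[
0\le\int_0^1\big(rf'-2(1-r^2)f\big)^2dr
=\int_0^1\big(r^2(f')^2+(6-14r^2+4r^4)f^2\big)\,dr,
\]
and from $r^4\le r^2$.

For $\ell=0$ the first constraint gives $\int_0^1r^2f\,dr=0$. For $\ell=1$
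the second constraint and the divergence theorem give $f(1)=0$. The best
constant in \eqref{eq:mode} is then the least positive eigenvalue $k^2$ of
$-\Delta$ in $B_1$ in degree $\ell$, with Neumann condition if $\ell=0$ and
Dirichlet condition if $\ell=1$. The radial profiles of the eigenfunctions
are $j(r)=\sin(kr)/r$ and $j'(r)$ respectively. In both cases the boundary
condition is $j'(1)=0$, that is, $\tan k=k$. This equation has no root in
$(0,5\pi/4]$, so $k^2>15$.
\end{proof}

The second inequality involves a weight that vanishes linearly on
$\partial B_1$. We set
\[
s(x):=\frac{r^2-1}{4(r^2+1)},\qquad w:=|s|\le\frac14,\qquad
N(\psi):=\int\big(w|\nabla\psi|^2+\psi^2\big).
\]

\begin{lemma}\label{le:small}
For every $\eps>0$ there is $\delta(\eps)>0$ such that
\[
\int_F\psi^2\le\eps N(\psi)
\]
for all $\psi\in H^1(\R^3)$ and all measurable $F\subset\R^3$ with
$|F|\le\delta(\eps)$.
\end{lemma}

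\begin{proof}
By density we may assume $\psi\in C_c^\infty(\R^3)$. The function $s$ is
smooth, $\nabla s$ and $\Delta s$ are bounded, and $|\nabla s|\ge c$ on
$\{w\le1/8\}=\{1/3\le r^2\le3\}$. For $0<h\le1/8$ let
$s_h:=\max\{-h,\min\{s,h\}\}$, and note that $|s_h|\le\sqrt{hw}$. Since
$\int\dive(\psi^2s_h\nabla s)=0$,
\[
c\int_{\{w<h\}}\psi^2\le\int_{\{w<h\}}\psi^2|\nabla s|^2
=-\int s_h\big(\psi^2\Delta s+2\psi\nabla\psi\cdot\nabla s\big)
\le C\sqrt h\,N(\psi).
\]
On the rest of $F$, the H\"older and Sobolev inequalities give
\[
\int_{F\cap\{w\ge h\}}\psi^2\le h^{-2}|F|^{2/3}\|s\psi\|_{L^6}^2
\le Ch^{-2}|F|^{2/3}N(\psi).
\]
It remains to choose first $h$ and then $\delta(\eps)$ small.
\end{proof}

\section{A radial solution in the ball}\label{sec:ball}
The Euler--Lagrange equation of \eqref{eq:Eq} in $B_1$ can be solved
explicitly. We do not need to know in advance that the solution is a ground
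state.

\begin{lemma}\label{le:ball}
For every small $q\ge0$ there are $\lambda_q,\beta_q\in\R$ and a radial
function $U_q\in H^1_0(B_1)\cap C^\infty(\overline{B_1})$ such that
$V_q:=\frac q2\,U_q*|\cdot|^{-1}$ satisfies
\begin{equation}\label{eq:PDE}
-\Delta U_q+V_q=\lambda_qU_q\quad\text{in }B_1,\qquad
V_q=\frac{\beta_q}{r}\quad\text{in }B_1^c .
\end{equation}
As $q\to0$ we have $U_q\to U_0$ in $C^2(\overline{B_1})$,
$\lambda_q\to\pi^2$ and $\beta_q\to0$. In particular
$\gamma_q:=-U_q'(1)\to\pi$.
\end{lemma}

\begin{proof}
For $q=0$ take $U_0$, $\lambda_0=\pi^2$ and $\beta_0=0$. The function
$t\tan t$ increases from $0$ to $+\infty$ on each of the intervals
$(0,\pi/2)$ and $(\pi,3\pi/2)$. Hence the equation
\[
a\tan a=b\tan b
\]
defines $a\in(\pi,3\pi/2)$ as a continuous increasing function of
$b\in(0,\pi/2)$, with $a\to\pi$ as $b\to0$. For small $q>0$ we fix $b$ by
requiring $a^2b^2=2\pi q$, so that $b\to0$ as $q\to0$. Let
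$\lambda_q:=a^2+b^2$ and, for $r\le1$,
\[
U_q:=\frac{\sin (ar)}{r}-\frac{\sin a}{\sin b}\,\frac{\sin (br)}{r},\qquad
V:=b^2\,\frac{\sin (ar)}{r}-a^2\,\frac{\sin a}{\sin b}\,\frac{\sin (br)}{r}.
\]
Then $U_q(1)=0$, and in $B_1$ we have $-\Delta U_q+V=\lambda_qU_q$ and
$-\Delta V=2\pi q\,U_q$. Moreover
\[
(rV)'(1)=ab\cos a\cot b\,(b\tan b-a\tan a)=0 .
\]
Extend $V$ to $B_1^c$ by $\beta_q/r$, where $\beta_q:=V(1)=(b^2-a^2)\sin a$.
The extension is $C^1$, vanishes at infinity and solves
$-\Delta V=2\pi q\,U_q$ in $\R^3$, so it equals $V_q$. The limits follow from
the formulas, since $a\to\pi$ and $\sin(br)/(r\sin b)\to1$ in
$C^2(\overline{B_1})$.
\end{proof}

For $u,v\in H^1(\R^3)$ vanishing outside a set of finite measure, we define
\[
Q_q(u,v):=\int\nabla u\cdot\nabla v+\frac q2D(u,v)-\lambda_q\int uv,
\qquad Q_q(u):=Q_q(u,u).
\]
Green's formula in $B_1$ and \eqref{eq:PDE} give
\begin{equation}\label{eq:linear}
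Q_q(U_q,v)=-\gamma_q\int_{\partial B_1}v\,d\hc^2
+\beta_q\int_{B_1^c}\frac vr,
\qquad\text{and in particular}\qquad Q_q(U_q)=0 .
\end{equation}
Our goal is to show that $Q_q\ge0$ on $\X$ and to find the cases of equality.

\section{A compactness result}\label{sec:compact}
Let $\rho\in(0,1)$. For $u\in H^1(\R^3)$, let $m_u(z)$ be the average of $u$
over $B_\rho(z)$. The function $m_u$ is $C^1$ and tends to zero at infinity,
and $\nabla m_u(z)$ is the average of $\nabla u$ over $B_\rho(z)$.

\begin{definition}
We say that $u$ is \emph{$\rho$-centered} if $m_u(0)=\max_{\R^3}|m_u|$.
\end{definition}

Every $u\in H^1(\R^3)$ becomes $\rho$-centered after a translation and
possibly a change of sign. A $\rho$-centered function has $\nabla m_u(0)=0$,
that is,
\begin{equation}\label{eq:center}
\int_{B_\rho}\nabla u=0 .
\end{equation}

\begin{lemma}\label{le:compact}
Given $\rho\in(0,1)$ and $\delta>0$, there is $\eta>0$ such that every
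$\rho$-centered $u\in\X\setminus\{0\}$ with
$\int|\nabla u|^2\le(\pi^2+\eta)\int u^2$ satisfies
\[
m_u(0)>0\qquad\text{and}\qquad|B_1\cap\{u=0\}|\le\delta .
\]
\end{lemma}

\begin{proof}
Let $u_n\in\X$ be $\rho$-centered, with $\int u_n^2=1$ and
$\int|\nabla u_n|^2\to\pi^2$. It is enough to show that both conclusions hold
along a subsequence. We may assume that $u_n\to u$ weakly in $H^1(\R^3)$,
strongly in $L^2_{\rm loc}$ and a.e. Then $u\in\X$ by Fatou's lemma, and $u$
is $\rho$-centered because $m_{u_n}\to m_u$ pointwise.

\smallskip
\noindent{\it Step 1: $m_u(0)>0$.} For $y\in\R^3$ we have
\[
2-2\int u_n(x)u_n(x+y)\,dx=\int|u_n(x+y)-u_n(x)|^2\,dx
\le\int|y\cdot\nabla u_n|^2 .
\]
We average over $y\in B_\rho$, where $y_iy_j$ has mean $\rho^2\delta_{ij}/5$.
Since $\|u_n\|_{L^1}\le|B_1|^{1/2}$, we obtain
\begin{equation}\label{eq:nonvanishing}
|B_1|^{1/2}\,m_{u_n}(0)\ge\int u_n\,m_{u_n}\ge1-\frac1{10}\int|\nabla u_n|^2 .
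\end{equation}
The right-hand side tends to $1-\pi^2/10>0$.

\smallskip
\noindent{\it Step 2: $u$ is a positive multiple of $U_0$.} By
Theorem~\ref{thm:FK}, the form $Q_0$ is nonnegative on the vector space of
$H^1$ functions that vanish a.e.\ on $\{u_n=0\}$. For
$0\le\zeta\in C_c^\infty(\R^3)$, the Cauchy--Schwarz inequality therefore
gives
\[
Q_0(u_n,\zeta u_n)^2\le Q_0(u_n)\,Q_0(\zeta u_n)\to0 .
\]
By the weak lower semicontinuity of $v\mapsto\int\zeta|\nabla v|^2$, it
follows that
\[
\int\zeta\big(|\nabla u|^2-\pi^2u^2\big)+\int u\,\nabla u\cdot\nabla\zeta\le0 .
\]
Take $\zeta$ with $\zeta(0)=1$, replace it by $\zeta(\cdot/R)$ and let
$R\to\infty$. We find $Q_0(u)\le0$, so $u=t\,U_0(\cdot-z)$ by
Theorem~\ref{thm:FK}, with $t>0$ by Step~1. The ball $B_\rho(z)$ is the
superlevel set $\{u>t\,U_0(\rho)\}$, so $m_u$ attains its maximum only at
$z$. Hence $z=0$.

\smallskip
Thus $u_n\to u>0$ a.e.\ in $B_1$, and $|B_1\cap\{u_n=0\}|\to0$ by dominated
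convergence. Together with Step~1, this proves the lemma.
\end{proof}

\section{Expansion of the energy and conclusion}\label{sec:expansion}

\subsection{Choice of the constants}
Let $\eps:=10^{-4}$, and let $\delta(\cdot)$ be as in Lemma~\ref{le:small}.
The function $(rU_0')'=-U_0'-\pi^2rU_0$ equals $\pi$ at $r=1$. We can
therefore fix $\rho\in(0,1)$ so close to $1$ that
\[
|B_1\setminus B_\rho|\le\tfrac12\delta(\eps)
\qquad\text{and}\qquad (rU_0')'>0\ \text{ on }[\rho,1].
\]
We then set
\[
M:=\frac{2\pi}{U_0(\rho)},\qquad
\delta_1:=\min\big\{\tfrac12\delta(\eps),\ \delta(\eps/M^2)\big\}.
\]
By Lemma~\ref{le:ball} there is $q_1>0$ such that, for $0\le q\le q_1$,
\begin{equation}\label{eq:constants}
\lambda_q\le9.9,\qquad|\beta_q|\le1\le\gamma_q,\qquad
\gamma_q\le MU_q\ \text{ in }B_\rho,
\end{equation}
and $rU_q'$ is increasing on $[\rho,1]$. The last property gives
\begin{equation}\label{eq:slope}
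-rU_q'(r)\ge\gamma_q\qquad\text{for }\rho\le r\le1 .
\end{equation}
In particular $U_q>0$ in $B_1$. The constants $\rho$, $M$, $\delta_1$ and
$q_1$ are universal.

\subsection{The main estimate}
Given $u\in\X$, we write
\[
\psi:=u-U_q,\qquad Z:=B_1\cap\{u=0\},\qquad
A:=\int_{B_\rho}|\nabla\psi|^2+\int_{B_\rho^c}w|\nabla\psi|^2,\qquad
L:=\int\psi^2 .
\]
In this notation the volume constraint reads
\begin{equation}\label{eq:volume}
|\{u\ne0\}\setminus B_1|\le|Z| .
\end{equation}
The next inequality requires no sign condition on $u$ and no closeness to
$U_q$.

\begin{proposition}\label{prop:key}
Let $0\le q\le q_1$ and $u\in\X$. Then
\[
Q_q(u)\ge A-\lambda_qL-\gamma_q^2\,|Z\cap B_\rho| .
\]
\end{proposition}

\begin{proof}
We have $Q_q(u)=Q_q(\psi)+2Q_q(U_q,\psi)$, and $\psi=u$ on $\partial B_1$ and
outside $B_1$. By \eqref{eq:Dpos}, \eqref{eq:linear} and
$|\beta_q|\le\gamma_q$,
\begin{equation}\label{eq:expand}
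Q_q(u)\ge\int|\nabla\psi|^2-\lambda_qL-2\gamma_q\,I,\qquad
I:=\int_{\partial B_1}|u|\,d\hc^2+\int_{B_1^c}\frac{|u|}r .
\end{equation}

We first estimate $I$ from outside the ball. Let
$\theta(r):=\frac12(1+\frac1r)$. In $B_1^c$ the field $\theta\,x/r$ is
bounded and Lipschitz, equals $x$ on $\partial B_1$, and has divergence
$\frac1r+\frac1{2r^2}\ge\frac1r$. Also $|u|\in W^{1,1}(\R^3)$, because
$u\in\X$. The divergence theorem gives
\[
I\le-\int_{B_1^c}\theta\,\partial_r|u|\le\int_{B_1^c}\theta\,|\nabla u| .
\]
Since $\nabla u=0$ a.e.\ on $\{u=0\}$, we have
$2\gamma_q\theta|\nabla u|\le\theta^2|\nabla u|^2
+\gamma_q^2\mathbf 1_{\{u\ne0\}}$ a.e. Hence, by \eqref{eq:volume},
\begin{equation}\label{eq:outside}
2\gamma_q\,I\le\int_{B_1^c}\theta^2|\nabla\psi|^2+\gamma_q^2\,|Z| .
\end{equation}

Next we estimate $|Z\setminus B_\rho|$ from inside the ball. Almost
everywhere on $Z$ we have $\nabla\psi=-\nabla U_q$, so \eqref{eq:slope} gives
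\begin{equation}\label{eq:inside}
\gamma_q^2\,|Z\setminus B_\rho|\le\int_{B_1\setminus B_\rho}r^2|\nabla\psi|^2 .
\end{equation}
Inserting \eqref{eq:outside} and \eqref{eq:inside} into \eqref{eq:expand}, we
obtain
\begin{align*}
Q_q(u)\ge{}&\int_{B_\rho}|\nabla\psi|^2
+\int_{B_1\setminus B_\rho}(1-r^2)|\nabla\psi|^2
+\int_{B_1^c}(1-\theta^2)|\nabla\psi|^2\\
&-\lambda_qL-\gamma_q^2\,|Z\cap B_\rho| .
\end{align*}
Finally, $1-r^2\ge w$ for $r\le1$, and
$1-\theta^2\ge1-\theta=\frac{r-1}{2r}\ge w$ for $r\ge1$.
\end{proof}

When $Z$ is small, the two negative terms can be absorbed.

\begin{proposition}\label{prop:local}
Let $0\le q\le q_1$. Let $u\in\X$ be $\rho$-centered, with
$\int_{B_\rho}u=\int_{B_\rho}U_q$ and $|Z|\le\delta_1$. Then
\[
Q_q(u)\ge\frac1{200}\,N(u-U_q).
\]
\end{proposition}

\begin{proof}
Put $S:=A+L$, so that $N(\psi)\le S$. We have $\int_{B_\rho}\psi=0$ by
assumption, and $\int_{B_\rho}\nabla\psi=0$ by \eqref{eq:center} and the
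symmetry of $U_q$. Outside $B_\rho$, the function $\psi$ vanishes except on
\[
F:=(B_1\setminus B_\rho)\cup(\{u\ne0\}\setminus B_1),
\]
and $|F|\le\delta(\eps)$ by \eqref{eq:volume}. Lemmas~\ref{le:poincare}
and~\ref{le:small} give
\[
L=\int_{B_\rho}\psi^2+\int_F\psi^2\le\frac A{10}+\eps S,
\qquad\text{that is,}\qquad 11L\le(1+10\eps)S .
\]
On $Z\cap B_\rho$ we have $\gamma_q\le MU_q=M|\psi|$. Since
$|Z|\le\delta(\eps/M^2)$, Lemma~\ref{le:small} also gives
\[
\gamma_q^2\,|Z\cap B_\rho|\le M^2\int_Z\psi^2\le\eps S .
\]
By Proposition~\ref{prop:key} and $\lambda_q\le9.9$, we conclude that
\[
Q_q(u)\ge S-10.9\,L-\eps S\ge\Big(\frac1{110}-11\eps\Big)S\ge\frac S{200}.
\qedhere
\]
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:MMR}]
Let $\eta\le1/10$ be given by Lemma~\ref{le:compact} for $\rho$ and
$\delta_1$. Choose $q^*\in(0,q_1]$ such that $\lambda_q\le\pi^2+\eta/2$ for
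$0\le q\le q^*$, and fix such a $q$.

Let $u\in\X\setminus\{0\}$ satisfy $Q_q(u)\le0$. By \eqref{eq:Dpos} we have
$\int|\nabla u|^2\le(\pi^2+\eta)\int u^2$. After a translation and possibly a
change of sign, $u$ is $\rho$-centered. Lemma~\ref{le:compact} then gives
$|Z|\le\delta_1$ and $\int_{B_\rho}u>0$. Multiplying $u$ by a positive
constant, we may assume $\int_{B_\rho}u=\int_{B_\rho}U_q$.
Proposition~\ref{prop:local} now yields $u=U_q$.

Since $Q_q(U_q)=0$, this proves that $Q_q\ge0$ on $\X$, with equality exactly
at the multiples of the translates of $U_q$. Hence
\[
E_q(\Om)\ge\lambda_q=E_q(B_1)
\]
for every open set $\Om$ with $|\Om|=|B_1|$, and the ball solves
\eqref{eq:problem}.

Let $\Om$ be any solution. A function attaining $E_q(\Om)$ is a zero of
$Q_q$, so after a translation $U_q\in H^1_0(\Om)$. As $U_q$ is continuous and
positive in $B_1$, the set $K:=B_1\setminus\Om$ has zero capacity, and hence
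zero measure. The volume constraint gives $|\Om\setminus B_1|=0$. Since $\Om$
is open, it follows that $\Om\subset B_1$, that is, $\Om=B_1\setminus K$.
Conversely, every set of this form has $H^1_0(\Om)=H^1_0(B_1)$ and is a
solution. This proves Theorem~\ref{thm:main}. Theorem~\ref{thm:MMR} follows,
with $\varphi_q\equiv0$ and any $\alpha\in(0,1)$.
\end{proof}

\begin{remark}
The proof also gives, for $0\le q\le q^*$ and every open $\Om$ with
$|\Om|=|B_1|$,
\[
E_q(\Om)-E_q(B_1)\ge c\,\inf_{z\in\R^3}|\Om\,\Delta\,B_1(z)|^2 .
\]
At $q=0$ this is the three-dimensional case of the sharp quantitative
Faber--Krahn inequality of \cite{BDV}. To see it, we may assume
$E_q(\Om)\le\pi^2+\eta$, since otherwise the left-hand side exceeds $\eta/2$.
Center and normalize an optimal function $u$ as above, translating $\Om$ with
it. Inequality \eqref{eq:nonvanishing} for $u/\|u\|_{L^2}$ shows that
$\|u\|_{L^2}\le C$. By Proposition~\ref{prop:local}, \eqref{eq:constants}
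and~\eqref{eq:slope},
\[
E_q(\Om)-E_q(B_1)\ge c\,N(\psi)\ge c\int_Z\big(w|\nabla U_q|^2+U_q^2\big)
\ge c\int_Z(1-r)\ge c\,|Z|^2 .
\]
The last step holds because $1-r\ge|Z|/(8\pi)$ on at least half of $Z$.
Finally, $|\Om\,\Delta\,B_1|\le2|Z|$.
\end{remark}

\end{document}
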